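\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\renewcommand\thesection{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\toD}{\overset{\mathrm{D}}{\longrightarrow}}

\title{\textbf{A short proof of the limit theorem\\ for long signal change-point detection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Biau, Bleakley and Mason showed that, when a signal contains no change, the energy change-point process converges to a weighted series of centered squared Brownian bridges. We give a short proof of their theorem for general kernels. For a kernel of rank one, the result can be read off the analysis of variance identity. One martingale bound then carries it to every square integrable kernel. Summability of the eigenvalues is not needed.
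\end{abstract}

\section{Introduction}

A natural way to look for a change in an ordered sequence of observations is to cut it at every possible place and compare the two pieces. To turn this scan into a test, one has to know how large the greatest discrepancy can be when nothing has changed. The monograph \cite{CH} covers the classical theory, and \cite{Song} surveys recent nonparametric methods.

Matteson and James \cite{MJ} proposed comparing the pieces through the energy distance of \cite{SR}, with critical values obtained by permutation. Biau, Bleakley and Mason \cite{BBM} found the null limit of the suitably normalized scan, which made it possible to test much longer signals. Their theorem covers any square integrable symmetric kernel whose associated eigenvalues are absolutely summable. The proof passes to an auxiliary process, expands three U-statistics in infinite series, bounds the terms before and after the limit, and applies a proposition on series of random functions. For the energy kernel, summability is then verified with a version of Mercer's theorem on noncompact sets.

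The closest later work is by Boniece, Horv\'ath and Trapani. In \cite{BHT1} they approximate the scan for squared distances by a squared cumulative sum (CUSUM) process. In \cite[Theorem 4.2]{BHT2}, as part of a study of sequential monitoring, they obtain the limit of weighted maxima of the scan for general kernels, without absolute summability. The removal of that assumption is therefore due to them.

The purpose of this article is to give a simpler proof. We regard the scan as a linear operation that compares a statistic of the whole sample with the same statistic of its two pieces. A triangle inequality bounds this operation in terms of the initial segments of the sample. Both error terms in the proof are handled by this bound, one with the law of large numbers and the other with Doob's inequality.

Section \ref{results} sets up the notation and states the theorem. Section \ref{discussion} compares the argument with earlier ones, and Section \ref{proof} contains the complete proof. The Appendix, which is not needed for the theorem, extends it to weighted maxima.

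\section{Theoretical results}\label{results}

\subsection{Comparing the two sides of a cut}

Let $X,X',X_1,X_2,\ldots$ be i.i.d.\ in $\R^d$ with distribution $F$, and let $\varphi$ be a symmetric measurable kernel with
\begin{equation}\label{moment}
\E\varphi^2(X,X')<\infty .
\end{equation}
For $2\le k\le n-2$, the discrepancy at the cut $k$ is
\[
U_{k,n}(\varphi)=\frac{2}{k(n-k)}\sum_{i\le k<j\le n}\varphi(X_i,X_j)
-\binom k2^{-1}\!\!\sum_{i<j\le k}\varphi(X_i,X_j)
-\binom{n-k}2^{-1}\!\!\!\sum_{k<i<j\le n}\varphi(X_i,X_j).
\]
Throughout, for $n\ge3$ and $t\in[0,1]$, we write
\[
k=\lfloor nt\rfloor,\qquad \tau=k/n,\qquad I=\{1,\ldots,k\},\qquad J=\{k+1,\ldots,n\},\qquad N=I\cup J.
\]
A \emph{statistic} $a$ is a sequence of real symmetric measurable functions, one for each sample size $m\ge1$. Its value on $(X_j)_{j\in G}$ is denoted by $a_G$, and $a_m$ stands for $a_{\{1,\ldots,m\}}$. The \emph{scan} of $a$ is the process
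\[
\Delta_na(t)=\tau(1-\tau)\,(a_N-a_I-a_J),
\]
taken to be zero when $k=0$ or $k=n$. For a symmetric kernel $g$, set
\[
T_G(g)=\frac{2}{|G|-1}\sum_{i,j\in G,\ i<j}g(X_i,X_j),\qquad \Y_n(g)=\Delta_nT(g),
\]
with $T_G(g)=0$ when $|G|=1$. The process $\Y_n(g)=\Y_n(g,\cdot)$ is linear in $g$. Comparing the coefficients of each $\varphi(X_i,X_j)$ gives, as in \cite{BBM},
\[
\Y_n(\varphi,t)=\frac{k^2(n-k)^2}{n^2(n-1)}\,U_{k,n}(\varphi),\qquad 2\le k\le n-2 .
\]

\subsection{Main result}

Write $\|\cdot\|$ for the supremum norm on $[0,1]$ and $\|\cdot\|_2$ for the norm of $L_2(F\times F)$. A symmetric $g\in L_2(F\times F)$ is \emph{degenerate} if $\E g(x,X)=0$ for $F$-almost every $x$. The degenerate part of $\varphi$, called $\tilde h_2$ in \cite{BBM}, is
\[
h(x,y)=\varphi(x,y)-u(x)-u(y),\qquad u(x)=\E\varphi(x,X)-\tfrac12\E\varphi(X,X').
\]
Let $\lambda_1,\lambda_2,\ldots$ be the finite or infinite list of nonzero eigenvalues, with multiplicity, of the operator $f\mapsto\int h(\cdot,y)f(y)\,dF(y)$ on $L_2(F)$. Let $\phi_1,\phi_2,\ldots$ be corresponding orthonormal eigenfunctions. With $(f\otimes f)(x,y)=f(x)f(y)$, the spectral theorem for symmetric Hilbert--Schmidt operators (see \cite[Section 5.5.2]{Serfling}) says that
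\begin{equation}\label{spectral}
h_K:=\sum_{i\le K}\lambda_i\,\phi_i\otimes\phi_i
\quad\text{satisfies}\quad
\rho_K:=\|h-h_K\|_2=\Big(\sum_{i>K}\lambda_i^2\Big)^{1/2}\longrightarrow0 .
\end{equation}
Since $\lambda_i\E\phi_i(X)=\E[h(X,X')\phi_i(X')]=0$, each $\phi_i(X)$ has mean zero, and each $h_K$ is degenerate.

Let $\B^{(1)},\B^{(2)},\ldots$ be independent standard Brownian bridges. The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space $D[0,1]$.

\begin{theo}\label{main}
Assume \eqref{moment}. The series
\[
\Y(t)=\sum_i\lambda_i\Big(t(1-t)-\big(\B^{(i)}(t)\big)^2\Big)
\]
converges, for the norm $\E\|\cdot\|$, to a continuous mean zero process with $\Y(0)=\Y(1)=0$. Moreover, $\Y_n(h)\Rightarrow\Y$ and $\Y_n(\varphi)\Rightarrow\Y$. In particular, $\|\Y_n(h)\|$ and $\|\Y_n(\varphi)\|$ converge in distribution to $\|\Y\|$.
\end{theo}

\begin{rem}
This contains the main theorem of \cite{BBM}, whose process, with the conventions made there at the ends of the interval, is exactly $\Y_n(h)$. Under their additional assumption $\sum_i|\lambda_i|<\infty$, the series also converges uniformly with probability one, because $\E\|\B^{(1)}\|^2<\infty$.
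\end{rem}

\begin{rem}
For the energy kernel $\varphi(x,y)=|x-y|^\beta$, $0<\beta<2$, condition \eqref{moment} follows from $\E|X|^{2\beta}<\infty$, and nothing else has to be checked.
\end{rem}

\section{Discussion}\label{discussion}

The tools we use are classical. Approximating a degenerate kernel by one of finite rank is the standard route to its limit law \cite[Section 5.5.2]{Serfling}, and functional limit theorems for degenerate U-statistics go back to \cite{Neuhaus,Hall,MT}. The martingale property in Step 2 below is due to Hoeffding \cite{Hoeffding}. The three-term form of the scan comes from \cite{BBM}, where Donsker's theorem and Doob's inequality are also used. Its link with squared CUSUM processes appears in \cite{BHT1,BHT2}. We assume no limit theorem for U-statistics and no infinite-dimensional invariance principle.

The savings over \cite{BBM} come from three places. First, the denominators $k-1$ and $n-k-1$ are kept, since they are exactly those of a sample variance. The bridge and its centering then appear in an identity valid at every cut, and there is no auxiliary process to compare with the original one. Second, Doob's inequality is applied once, to the whole remainder kernel. The data are never expanded in an infinite series, so the proposition on random series, the summability assumption and the Mercer argument all disappear. Third, the limit inherits its tail bound from the finite sample, so it needs no estimate of its own.

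This comparison is with the proof in \cite{BBM}; we have not made a line by line comparison with the supplement of \cite{BHT2}. The Appendix shows that, by the present method, weighted maxima of the kind studied there require only one further dyadic sum.

\section{Proof of Theorem \ref{main}}\label{proof}

Besides \eqref{spectral}, the strong law of large numbers and the continuous mapping theorem, we use the following textbook facts.
\begin{itemize}
\item \emph{Donsker's theorem} \cite[Theorem 4.3.5]{Whitt}. If $\xi_j$ are i.i.d.\ centered vectors in $\R^K$ with identity covariance, then $n^{-1/2}\sum_{j\le nt}\xi_j$ converges weakly to a standard Wiener process in $\R^K$.
\item \emph{Doob's inequality.} A square integrable martingale satisfies $\E\max_{m\le n}U_m^2\le4\E U_n^2$.
\item Weak convergence in a separable metric space can be tested on bounded Lipschitz functions \cite[Theorem 11.3.3]{Dudley}. If $V_n\toD V$ in $\R$, then $\E|V|\le\liminf_n\E|V_n|$ (\emph{Fatou's lemma}, \cite[Theorem 3.4]{Bill}).
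\end{itemize}
We start with the bound on scans.

\begin{lem}\label{scan}
For a statistic $a$, put $M_n=\max_{m\le n}(m/n)|a_m|$. Then $\E\|\Delta_na\|\le3\E M_n$. If $a_m\to0$ almost surely, then $\|\Delta_na\|\to0$ in probability.
\end{lem}

\noindent\textit{Proof.}\quad Let $M_n'$ be $M_n$ computed from the reversed sample $X_n,\ldots,X_1$. It has the same law as $M_n$. For $0<k<n$,
\[
|\Delta_na(t)|\le|a_N|+\tau|a_I|+(1-\tau)|a_J|\le2M_n+M_n',
\]
which gives the first claim. For every $\ell$, we have $M_n\le(\ell/n)\max_{m\le\ell}|a_m|+\sup_{m>\ell}|a_m|$. So if $a_m\to0$ almost surely, then $M_n\to0$ almost surely, and hence $M_n'\to0$ in probability. $\quad\square$

\medskip
\noindent\textbf{Step 1: kernels of finite rank.} Let $f$ be one of the $\phi_i$, and put $S_G=\sum_{j\in G}f(X_j)$. Define a statistic $r$ by
\begin{equation}\label{r}
T_G(f\otimes f)=\frac{S_G^2}{|G|}-1+r_G .
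\end{equation}
For $m\ge2$ we have $T_m(f\otimes f)=\big(S_m^2-\sum_{j\le m}f^2(X_j)\big)/(m-1)$, so
\[
1-r_m=\frac1{m-1}\Big(\sum_{j\le m}f^2(X_j)-\frac{S_m^2}{m}\Big)
\]
is the sample variance of $f(X_1),\ldots,f(X_m)$. By the strong law, $r_m\to0$ almost surely. Lemma \ref{scan} then gives $\|\Delta_nr\|\to0$ in probability.

Since $S_N=S_I+S_J$, we have for $0<k<n$ the analysis of variance identity
\[
\tau(1-\tau)\Big(\frac{S_I^2}{k}+\frac{S_J^2}{n-k}-\frac{S_N^2}{n}\Big)
=\frac{\big((1-\tau)S_I-\tau S_J\big)^2}{n}=\frac{(S_I-\tau S_N)^2}{n}.
\]
Applying $\Delta_n$ to \eqref{r} therefore yields
\begin{equation}\label{identity}
\Y_n(f\otimes f,t)=\tau(1-\tau)-\Big(\frac{S_I-\tau S_N}{\sqrt n}\Big)^2+\Delta_nr(t).
\end{equation}
This also holds for $k=0$ and $k=n$, where every term vanishes.

Let $A$ be a finite set of indices. The vector $(\phi_i(X))_{i\in A}$ is centered with identity covariance, and $|\tau-t|\le1/n$. By Donsker's theorem, the processes $(S_I-\tau S_N)/\sqrt n$ built from $f=\phi_i$, $i\in A$, converge jointly to independent Brownian bridges. As these have continuous paths, \eqref{identity}, linearity and the continuous mapping theorem give
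\begin{equation}\label{finite}
\Y_n\Big(\sum_{i\in A}\lambda_i\,\phi_i\otimes\phi_i\Big)\Rightarrow
\sum_{i\in A}\lambda_i\Big(t(1-t)-\big(\B^{(i)}(t)\big)^2\Big).
\end{equation}

\medskip
\noindent\textbf{Step 2: continuity in the kernel.} Let $g$ be degenerate and put $U_m=\sum_{i<j\le m}g(X_i,X_j)$. By degeneracy, $(U_m)$ is a martingale for the filtration $\sigma(X_1,\ldots,X_m)$. Its summands are orthogonal: given two different pairs, integrate first over a variable that occurs in only one of them. Hence $\E U_n^2=\binom n2\|g\|_2^2$. Since $m|T_m(g)|\le4|U_m|$, Doob's inequality gives
\begin{equation}\label{doob}
\E\max_{m\le n}\frac mn|T_m(g)|\le\frac4n\big(4\E U_n^2\big)^{1/2}\le4\sqrt2\,\|g\|_2 .
\end{equation}
As $12\sqrt2<17$, Lemma \ref{scan} shows that for all $n$,
\begin{equation}\label{bound}
\E\|\Y_n(g)\|\le17\,\|g\|_2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: passage to the limit.} Let $\Z_K$ be the sum of the terms with $i\le K$ in the series for $\Y$. For $L>K$, \eqref{finite}, Fatou's lemma and \eqref{bound} give
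\[
\E\|\Z_L-\Z_K\|\le\liminf_{n\to\infty}\E\|\Y_n(h_L-h_K)\|\le17\rho_K .
\]
So $(\Z_K)$ is a Cauchy sequence in the Banach space of integrable $C[0,1]$-valued random variables. Its limit $\Y$ satisfies $\E\|\Y-\Z_K\|\le17\rho_K$. Like each $\Z_K$, it has mean zero and vanishes at $0$ and $1$.

Let $\Phi:D[0,1]\to\R$ be bounded and $1$-Lipschitz for the Skorokhod distance, which is at most the uniform distance. The last bound, together with \eqref{bound} for $g=h-h_K$, gives
\[
\big|\E\Phi(\Y_n(h))-\E\Phi(\Y)\big|\le34\rho_K+\big|\E\Phi(\Y_n(h_K))-\E\Phi(\Z_K)\big| .
\]
Letting $n\to\infty$ and then $K\to\infty$, we conclude from \eqref{finite} and \eqref{spectral} that $\Y_n(h)\Rightarrow\Y$.

Finally, $T_G(\varphi-h)=2\sum_{j\in G}u(X_j)$ whenever $|G|\ge2$. Thus $\Y_n(\varphi)$ and $\Y_n(h)$ agree except at $k=1$ and $k=n-1$, and
\[
\|\Y_n(\varphi)-\Y_n(h)\|\le\frac2n\big(|u(X_1)|+|u(X_n)|\big)\longrightarrow0\quad\text{in probability}.
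\]
Hence $\Y_n(\varphi)\Rightarrow\Y$ as well. The suprema converge because $\|\cdot\|$ is continuous on $D[0,1]$. $\quad\square$

\section{Appendix}

\subsection{Weighted maxima}

\begin{pro}
Assume \eqref{moment}, and let $q(t)=(t(1-t))^\zeta$ with $0\le\zeta<1$. Then
\[
\max_{0<k<n}\frac{|\Y_n(h,k/n)|}{q(k/n)}\toD\sup_{0<t<1}\frac{|\Y(t)|}{q(t)},
\]
and the limit is almost surely finite.
\end{pro}

\noindent\textit{Proof.}\quad Let $0<\delta<1/2$, and use the notation of Lemma \ref{scan} with $a=T(h)$. For $1\le k\le\delta n$,
\[
|\Y_n(h,k/n)|\le\delta|a_N|+\tau|a_I|+\delta(1-\tau)|a_J|\le\delta\big(M_n+M_{\lfloor\delta n\rfloor}+M_n'\big).
\]
By \eqref{doob}, $\E\sup_{t\le\delta}|\Y_n(h,t)|\le17\delta\|h\|_2$. Theorem \ref{main} and Fatou's lemma give the same bound for $\Y$. Apply these bounds with $2^{-j}\delta$ in place of $\delta$, and note that $q\ge(2^{-j-2}\delta)^\zeta$ on $(2^{-j-1}\delta,2^{-j}\delta]$. Summing over $j\ge0$ shows that both weighted suprema, restricted to $(0,\delta]$, have expectation at most $C\delta^{1-\zeta}$, where $C$ depends only on $\zeta$ and $\|h\|_2$. Reversing time gives the same on $[1-\delta,1)$. In particular, the limit is finite.

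On $[\delta,1-\delta]$, $1/q(\tau)$ tends uniformly to $1/q(t)$, so Theorem \ref{main} yields
\[
\sup_{\delta\le t\le1-\delta}\frac{|\Y_n(h,t)|}{q(\tau)}\toD\sup_{\delta\le t\le1-\delta}\frac{|\Y(t)|}{q(t)} .
\]
For $n\ge1/\delta$, each side differs from its counterpart in the proposition by at most $2C\delta^{1-\zeta}$ in $L_1$. Testing on bounded Lipschitz functions as in Step 3 and letting $\delta\to0$ finishes the proof. $\quad\square$

\end{document}
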